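\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\loc}{\mathrm{mod}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Monopole metrics for arbitrary gauge groups]{Asymptotics of monopole metrics and exactness of the Lee--Weinberg--Yi metric for arbitrary gauge groups}
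\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the $L^2$ metric on moduli spaces of monopoles on $\R^3$ with maximal symmetry breaking, for an arbitrary compact simple gauge group. On an open set of widely separated fundamental monopoles, it agrees with the Lee--Weinberg--Yi metric up to $O(e^{-\nu\rho})$ in every $C^k$ norm. Here $\rho$ is the least distance between two constituents, and $\nu$ is any number below the least of their vector boson masses. When the constituents have distinct types, the two metrics coincide on the universal covers, as Lee, Weinberg and Yi conjectured. The proof rests on an explicit monopole in a harmonic background and does not use the Nahm transform.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

When a compact simple gauge group is broken to a maximal torus, each simple root labels a fundamental monopole on $\R^3$. The moduli space of $N$ such monopoles is a hyperk\"ahler manifold of dimension $4N$. We study its $L^2$ metric where the $N$ constituents are far from one another. For every gauge group, we show that the metric there is the one predicted by Lee--Weinberg--Yi, up to an exponentially small error. If no simple root is repeated, the prediction is exact at all distances.

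Manton derived the asymptotic metric for two $\mathrm{SU}(2)$ monopoles from the long-range forces between dyons~\cite{Manton85}. The exact metric, found by Atiyah--Hitchin, differs from it by exponentially small terms~\cite{AH}. Gibbons--Manton carried out the point-particle calculation for any number of $\mathrm{SU}(2)$ monopoles~\cite{GM}, and Lee--Weinberg--Yi did so for any gauge group~\cite{LWY}. Lee--Weinberg--Yi also observed that their metric has no singularities when the monopoles have distinct types. They showed that it is exact for two such monopoles and conjectured that it is exact for any number.

The rigorous comparisons with exponential error come from Nahm's equations. Bielawski proved that the $\mathrm{SU}(2)$ monopole metric is exponentially close to the Gibbons--Manton metric~\cite{BielawskiGM}. He then obtained the corresponding estimate, with derivatives, on the moduli spaces of Nahm data for $\mathrm{SU}(n)$~\cite{BielawskiSUn}. Murray verified exactness for $\mathrm{SU}(n)$ Nahm data of charge $(1,\ldots,1)$~\cite{Murray}, and Chalmers gave an argument for exactness based on the torus symmetry~\cite{Chalmers}. The Nahm description of Hurtubise--Murray is confined to the classical groups~\cite{HM}.

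Gluing, by contrast, works for all groups. Taubes used it to construct widely separated monopoles for every simple gauge group~\cite{Taubes}, and Mendizabal established the hyperk\"ahler structure in this generality~\cite{Mendizabal}. For $\mathrm{SU}(2)$, Kottke--Singer computed the leading term of the metric from a gluing construction~\cite{KS}. The obstacle to an exponential estimate is that each constituent is distorted by the long-range fields of the others. A superposition of undistorted solutions therefore has an error that is only a negative power of the separation.

We remove this error with an exact solution in an arbitrary harmonic background. Solutions of this kind were found by Lee--Park for a uniform field~\cite{LeePark}, and by Cherkis--Durcan and Blair--Cherkis for backgrounds created by Dirac singularities~\cite{CD,BC}. Our derivation adapts Manton's construction of the charge-one monopole from the complex 't~Hooft ansatz~\cite{Manton78}. It also turns the symplectic pairing over a core into a boundary integral. Boundary identities play a similar part in the exponential estimates for Hitchin metrics of Dumas--Neitzke and Cao~\cite{DN,Cao}.

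\subsection{The moduli spaces and the asymptotic metric}

Let $G$ be a compact, simply connected simple group. Fix an invariant inner product on its Lie algebra $\mathfrak g$ and a maximal torus $T$ with Lie algebra $\mathfrak t$. Roots are real linear forms on $\mathfrak t$, so that $\ad\xi$ acts on a root space by $\ii\alpha(\xi)$. Fix a regular element $\mu\in\mathfrak t$, and call a root positive if it is positive on $\mu$.

Choose $N\geq2$ simple roots $\alpha_1,\ldots,\alpha_N$, with repetitions allowed. We call $\alpha_a$ the \emph{type} of the index $a$. Let $h_a\in\mathfrak t$ be half the coroot of $\alpha_a$, so that $\alpha_a(\xi)=\langle h_a,\xi\rangle/|h_a|^2$. Put
\[
 m=\min_a\alpha_a(\mu),\qquad \kappa_a=4\pi|h_a|^2 .
\]
We denote by $\M$ the moduli space of framed solutions of $F_A=*d_A\Phi$ with $\Phi\sim\mu-\sum_ah_a/|x|$ at infinity. It carries the $L^2$ metric $g$ and the triple of K\"ahler forms $\omega=(\omega_1,\omega_2,\omega_3)$. The function spaces are specified in Section~\ref{sec:moduli}.

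The Dirac bundle is the principal $\R/4\pi\Z$-bundle over $\R^3\setminus\{0\}$ with a connection of curvature $*d(-1/|x|)$. Let $\mathbf x=(x_1,\ldots,x_N)$ range over configurations of distinct points. Pull the Dirac bundle back by $(x,\mathbf x)\mapsto x-x_b$, and extend its structure group to $T$ by $s\mapsto\exp(sh_b)$. The product of these bundles over all $b$ is a $T$-bundle $Q$ with connection. The product $Q_a$ over $b\neq a$ is also defined at $x=x_a$. Let $L_a$ be the $\R/2\pi\Z$-bundle associated with $Q_a$ by $\alpha_a$.

The restrictions of the $L_a$ to $x=x_a$ form a $T^N$-bundle $P$ over the configuration space, with connection forms $\Theta_1,\ldots,\Theta_N$. A point of $P$ consists of $N$ \emph{centers} $x_a$ and $N$ \emph{phases}. Write
\[
 r_{ab}=|x_a-x_b|,\qquad \rho=\min_{a\neq b}r_{ab},\qquad P_R=\{\rho>R\}\subset P .
\]
The group $\mathfrak S$ of permutations preserving the types acts freely on $P$. For large $R$, the Lee--Weinberg--Yi metric on $P_R$ is~\cite[Section~4]{LWY}
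\begin{equation}\label{eq:LWY}
 g_0=\sum_{a,b}M_{ab}\,dx_a\cdot dx_b+\sum_{a,b}\kappa_a\kappa_b(M^{-1})_{ab}\,\Theta_a\Theta_b,
\end{equation}
where
\begin{equation}\label{eq:M}
 M_{ab}=\frac{4\pi\langle h_a,h_b\rangle}{r_{ab}}\quad(a\neq b),\qquad
 M_{aa}=4\pi\langle h_a,\mu\rangle-\sum_{b\neq a}M_{ab}.
\end{equation}
Its triple $\omega_0$ is given in~\eqref{eq:omega0}.

\begin{theorem}\label{thm:asymptotic}
Let $G$, $\mu$ and the types be as above, and let $0<\nu<m$. There are $R>0$, a smooth open embedding $\Psi:P_R/\mathfrak S\to\M$ and constants $C_k$ such that, for every $k\geq0$,
\begin{equation}\label{eq:main}
 \bigl|(\nabla^{g_0})^k(\Psi^*g-g_0)\bigr|_{g_0}
 +\bigl|(\nabla^{g_0})^k(\Psi^*\omega-\omega_0)\bigr|_{g_0}\leq C_ke^{-\nu\rho}.
\end{equation}
As $\rho\to\infty$, the monopole $\Psi(p)$ translated by $-x_a$ converges on compact sets, modulo gauge, to the fundamental monopole of type $\alpha_a$.
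\end{theorem}

No bound on the ratios of the distances $r_{ab}$ is assumed. The threshold $m$ is the decay rate of the Atiyah--Hitchin metric, so it cannot be raised in general. The proof occupies Sections~\ref{sec:local}--\ref{sec:comparison}.

\subsection{Distinct fundamental monopoles}

Suppose now that the types are pairwise distinct. Then~\eqref{eq:LWY} is positive definite for all configurations. It extends across the collisions to a smooth complete hyperk\"ahler manifold $\M_{\mathrm{LWY}}$; see~\cite[Section~7]{LWY} and~\cite[Section~3.2]{GR}.

\begin{theorem}\label{thm:exact}
For any $G$, suppose that $\alpha_1,\ldots,\alpha_N$ are distinct. The component of $\M$ containing the image of $\Psi$ is complete, and its universal cover is isometric to that of $\M_{\mathrm{LWY}}$.
\end{theorem}

This is deduced from Theorem~\ref{thm:asymptotic} in Section~\ref{sec:exact}. The two theorems do not cover the intermediate regime, in which a type is repeated and monopoles of different types come close together. Bielawski's estimate for $\mathrm{SU}(n)$ Nahm data does include that regime.

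\subsection{Outline of the proof}

Away from the centers, the approximate solution is a sum of Dirac monopoles. Near $x_a$, the other constituents produce a harmonic function $V_a$. We replace the singularity at $x_a$ by the exact $\mathrm{SU}(2)$ monopole in the background $V_a$. This model approaches the abelian solution exponentially, so the glued pair has an exponentially small error. Taubes' method corrects it to a monopole.

We then compute the three K\"ahler forms, which requires no gauge fixing. In a complex gauge the model depends linearly on abelian data. As a result, its symplectic density differs from that of the background by a divergence. Moving the resulting flux to a small sphere shows that a core feels the background only through the number $V_a(x_a)$. This accounts for $M_{aa}$, while the overlap of two Dirac fields accounts for $M_{ab}$. An index computation shows that the glued family is open in $\M$, and the three forms then determine the metric.

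For distinct types, rotation of the phases is an exact symmetry. The error in the matrix $M$ is then harmonic on certain three-planes. Since it decays exponentially, it vanishes. Completeness and analyticity extend the resulting local isometry.

\section{Preliminaries}

\subsection{The Bogomolny equation}

Identify $\R^3$ with $\Ima\HH$, with basis $e_1,e_2,e_3$, and put $e_0=1$. For a pair $\A=(\Phi,A)$, let $D_0=\ad\Phi$ and let $D_1,D_2,D_3$ be the covariant derivatives. Write
\[
 B=*F_A,\qquad F=(B,d_A\Phi),\qquad E(\A)=\sum_{j=1}^3(B_j-D_j\Phi)e_j .
\]
Monopoles are the zeros of $E$. A variation $v=(\delta\Phi,\delta A)$ is regarded as a $\mathfrak g\otimes\HH$-valued field $v_0+\vec v$. Set
\[
 D\xi=\sum_{i=0}^3(D_i\xi)e_i,\qquad
 \DD v=\sum_{i=0}^3(D_iv)\bar e_i,\qquad
 \Delta_\A=-\sum_{i=0}^3D_i^2 .
\]
Then $\Rea\DD v=-D^*v$, and
\begin{equation}\label{eq:Weitzenbock}
 \begin{gathered}
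 E(\A+v)=E(\A)+\Ima\DD v+q(v),\\
 \DD\DD^*u=\Delta_\A u-\sum_j[E_j,u]e_j,\qquad
 \DD^*\DD v=\Delta_\A v+F*v .
 \end{gathered}
\end{equation}
Here $q$ is a pointwise quadratic map with imaginary values, and $F*v$ is pointwise bilinear. The operator $\DD$ commutes with left multiplication by $\HH$.

Let $\langle\cdot\rangle$ denote contraction of the Lie algebra factors. The \emph{symplectic density} is the antisymmetric $\R^3$-valued form
\begin{equation}\label{eq:density}
 \varpi(v,v')=\Ima\langle v'\bar v\rangle
 =\langle v_0,\vec v\,'\rangle-\langle v_0',\vec v\rangle+\langle\vec v\times\vec v\,'\rangle .
\end{equation}
If $\Ima\DD v=0$ on a bounded domain $\Omega$ with outward normal $n$, integration by parts gives
\begin{equation}\label{eq:Green}
 \int_\Omega\varpi(v,D\xi)=\fb_{\partial\Omega}(v,\xi),\qquad
 \fb_S(v,\xi):=\int_S\Ima\bigl(n\langle\xi,\bar v\rangle\bigr).
\end{equation}
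We also use $E$, $\varpi$ and~\eqref{eq:Green} for complexified fields. All pairings are then extended complex bilinearly, and $\Ima$ and the bar refer only to the quaternions.

\subsection{The moduli space and the \texorpdfstring{$L^2$}{L2} metric}\label{sec:moduli}

The $H^k$ norms are formed with all four operators $D_i$. By Kato's inequality, the Sobolev inequalities hold with constants independent of $\A$. In particular $\|u\|_6\leq C\|Du\|_2$ on the space
\[
 \mathcal H=\{u\in L^6:Du\in L^2\},
\]
in which compactly supported sections are dense. Hence $L^{6/5}\subset\mathcal H^*$. Put
\[
 \mathcal X=\{u\in\mathcal H:Du\in H^3\},\qquad \mathcal Y=\mathcal H^*\cap H^2 .
\]
The space $\mathcal X$ embeds in $L^\infty$.

\begin{lemma}\label{lem:linear}
Suppose that $\|F\|_{H^2}\leq\Lambda$. There is $C=C(\Lambda)$ such that
\begin{equation}\label{eq:elliptic}
 \|v\|_{H^3}\leq C\bigl(\|\DD v\|_{H^2}+\|v\|_2\bigr),
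\end{equation}
and $\Delta_\A:\mathcal X\to\mathcal Y$ has an inverse of norm at most $C$.
\end{lemma}

\begin{proof}
The last identity in~\eqref{eq:Weitzenbock} and a cutoff give $\|Dv\|_2^2\leq\|\DD v\|_2^2+C\|F\|_\infty\|v\|_2^2$. Commuting $\DD$ with two further derivatives proves~\eqref{eq:elliptic}. By the Riesz theorem, $\Delta_\A:\mathcal H\to\mathcal H^*$ is an isometric isomorphism. If $u$ is $\mathfrak g$-valued and $\Delta_\A u=f\in\mathcal Y$, then $\DD(Du)=-f+[E,u]$. Since $\|[E,u]\|_2\leq C\|E\|_3\|u\|_6$, we obtain a bound for $Du$ in $H^1$, and so for $u$ in $L^\infty$. Using the equation twice more bounds $Du$ in $H^3$.
\end{proof}

Let $\A_*$ be a smooth pair that equals, outside a ball, the abelian monopole with Higgs field $\mu-\sum_ah_a/|x|$. Let $\mathcal G$ be the group of gauge transformations $\gamma$ with $\gamma-1\in\mathcal X$ in a faithful representation. We define
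\[
 \M=\{\A\in\A_*+H^3:E(\A)=0\}/\mathcal G .
\]
At a monopole, both $D^*D$ and $\DD\DD^*$ equal the invertible operator $\Delta_\A$. The usual slice and quotient constructions~\cite{AH,HKLR} therefore make $\M$ a hyperk\"ahler manifold. Its tangent space is the $L^2$ kernel of $\DD$, on which
\[
 g(v,v')+\omega(v,v')=\int_{\R^3}\langle v'\bar v\rangle\in\R\oplus\Ima\HH .
\]
By~\eqref{eq:Green} and density, adding $D\xi$ with $\xi\in\mathcal H$ does not change $\int\varpi$ on solutions of the linearized equation. Thus
\begin{equation}\label{eq:omega}
 \omega([v],[v'])=\int_{\R^3}\varpi(v,v')
\end{equation}
for all $H^3$ solutions $v,v'$ of the linearized equation, in any gauge.

The dimension of $\M$ was computed by Weinberg~\cite{Weinberg}. We need only an upper bound, which we verify in the present function spaces.

\begin{lemma}\label{lem:dimension}
At every point of $\M$, the $L^2$ kernel of $\DD$ has dimension at most $4N$.
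\end{lemma}

\begin{proof}
Complexify. For small $t>0$, define $\DD_t$ and $\Delta_t$ by replacing $D_0$ with $D_0+\ii t$. Then $\DD_t=\DD+\ii t$ and $\DD_t\DD_t^*=\Delta_t$. Outside a fixed compact set, all eigenvalues of $D_0+\ii t$ have modulus at least $t$. Together with the Sobolev inequality, this gives
\[
 \Delta_t\geq ct^2,\qquad \langle\Delta_t^{-1}f,f\rangle\leq C\|f\|_{6/5}^2 .
\]
Hence $\DD_t$ is surjective, and $t^2\langle\Delta_t^{-1}f,f\rangle\to0$ for each $f\in L^2$ as $t\to0$. For $\psi\in\ker\DD$, the field $\psi-\ii t\DD_t^*\Delta_t^{-1}\psi$ lies in $\ker\DD_t$. Its squared distance from $\psi$ is $t^2\langle\Delta_t^{-1}\psi,\psi\rangle$. Every finite-dimensional subspace of $\ker\DD$ therefore injects into $\ker\DD_t$ for small $t$.

The operator $\DD_t$ consists of two copies of a Dirac operator with a Higgs field that is invertible at infinity. By Callias' theorem~\cite{Callias}, the index of each copy is, up to sign, the degree of the positive eigenbundle of the Higgs field on a large sphere. An $H^3$ perturbation is relatively compact, so we may compute with $\A_*$. The degree is then $\pm\sum_a\sum_{\alpha>0}\alpha(2h_a)=\pm2N$. Thus $\dim\ker\DD_t=4N$.
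\end{proof}

\subsection{The model triple}

For a tangent vector $Z$ of $P$, write $X_a=dx_a(Z)$ and $\Theta_a=\Theta_a(Z)$. Primes refer to a second vector $Z'$. The quaternions $\zeta_a=X_a-\sum_b(M^{-1})_{ab}\kappa_b\Theta_b$ identify the tangent space with $\HH^N$. The real part of $\sum M_{ab}\zeta_a'\bar\zeta_b$ is $g_0(Z,Z')$, and its imaginary part is
\begin{equation}\label{eq:omega0}
 \omega_0(Z,Z')=\sum_{a,b}M_{ab}\,X_a\times X_b'+\sum_a\kappa_a(\Theta_a'X_a-\Theta_aX_a').
\end{equation}
For both $(g,\omega)$ and $(g_0,\omega_0)$, the $j$th form is the metric composed with left multiplication by $e_j$. Regarded as maps from vectors to covectors, they therefore satisfy
\begin{equation}\label{eq:recover}
 g=\omega_1\omega_2^{-1}\omega_3 ,
\end{equation}
and likewise for $g_0$.

\section{Local models}\label{sec:local}

In this section the Lie algebra is $\su(2)=(\R^3,\times)$ with the Euclidean inner product. We first construct the model and then compute its contribution to the K\"ahler forms.

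\subsection{A monopole in a harmonic background}

For a complex function $f$ and a complex vector field $U$, the 't~Hooft ansatz is the pair $\mathfrak A(f,U)$ given by
\[
 \Phi=U,\qquad A_j=e_j\times U+fe_j .
\]
It is linear in $(f,U)$.

\begin{lemma}\label{lem:ansatz}
The pair $\mathfrak A(f,U)$ is a monopole if $\curl U+\nabla f=0$ and $\dv U=U\cdot U+f^2$. Moreover,
\begin{equation}\label{eq:ansatz-density}
 \varpi\bigl(\mathfrak A(f,U),\mathfrak A(f',U')\bigr)=-U\times U'+fU'-f'U .
\end{equation}
\end{lemma}

\begin{proof}
Expanding the cross products gives
\begin{align*}
 D_j\Phi&=\partial_jU+U_jU-(U\cdot U)e_j+fe_j\times U,\\
 B_j&=\nabla U_j-(\dv U)e_j+e_j\times\nabla f+U_jU+fe_j\times U+f^2e_j .
\end{align*}
Since $\nabla U_j-\partial_jU=e_j\times\curl U$, the first assertion follows. The first two terms of~\eqref{eq:density} contribute $-2U\times U'+f'U-fU'$. The third contributes $U\times U'+2fU'-2f'U$.
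\end{proof}

Let $V$ be a positive harmonic function on a ball with center $c$. Put $r=|x-c|$ and $n=(x-c)/r$, and define
\[
 \bar V(x)=\int_0^1V(c+s(x-c))\,ds,\qquad W=r\bar V,\qquad
 \fa=\nabla\bar V\times(x-c)=\nabla W\times n .
\]
The function $\bar V$ is harmonic and $\partial_rW=V$. It follows that
\begin{equation}\label{eq:W}
 \nabla^2W=2V/r,\qquad \curl\fa=\nabla V,\qquad \dv\fa=0,\qquad V^2+|\fa|^2=|\nabla W|^2 .
\end{equation}
Thus $(V,\fa)$ is an abelian monopole in radial gauge. Let $W_\perp=\nabla W-Vn$.

The connection $dx\times n/r$ makes $n$ parallel, and has curvature $*d(-1/r)$ in the direction $-n$. Hence
\begin{equation}\label{eq:Dirac}
 \A^{\mathrm{Dir}}=\Bigl(\bigl(r^{-1}-V\bigr)n,\ \ \frac{dx\times n}{r}-(\fa\cdot dx)\,n\Bigr)
\end{equation}
is the sum of the background and a Dirac monopole, embedded along $-n$.

\begin{proposition}\label{prop:model}
The real pair $\A^{\loc}$ given by
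\begin{equation}\label{eq:model}
 \begin{aligned}
 \Phi&=\bigl(r^{-1}-V\coth W\bigr)n-\frac{W_\perp}{\sinh W},\\
 A&=\frac{dx\times n}{r}-\coth W\,(\fa\cdot dx)\,n+\frac{V\,n\times dx+\fa\,dr}{\sinh W}
 \end{aligned}
\end{equation}
extends smoothly across $c$ and is a monopole. It depends smoothly on $c$ and $V$.
\end{proposition}

\begin{proof}
We treat two functions together:
\[
 \phi=\frac{\sinh W}{r}\ \text{ with }\ \mathsf k=\coth W,\qquad\text{or}\qquad
 \phi=\frac{e^W}{r}\ \text{ with }\ \mathsf k=1 .
\]
In each case $\nabla\log\phi=\mathsf k\nabla W-n/r$, which is orthogonal to $\fa$. By~\eqref{eq:W}, both $e^W/r$ and $e^{-W}/r$ solve $\nabla^2\phi=|\nabla W|^2\phi$. Lemma~\ref{lem:ansatz} and~\eqref{eq:W} therefore show that
\begin{equation}\label{eq:complex}
 \A^\phi=\mathfrak A(\ii V,\,-\nabla\log\phi-\ii\fa)
\end{equation}
is a complex monopole. Let $J=n\times{}$, so that $\fa=-JW_\perp$. Separating the components along $n$ and orthogonal to $n$, we find that $\A^\phi$ is
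\begin{equation}\label{eq:split}
 \begin{aligned}
 \Phi&=\bigl(r^{-1}-\mathsf kV\bigr)n-(\mathsf k-\ii J)W_\perp,\\
 A&=\frac{dx\times n}{r}+(\ii\,dW-\mathsf k\,\fa\cdot dx)\,n+(\mathsf k-\ii J)(V\,n\times dx+\fa\,dr).
 \end{aligned}
\end{equation}
Now take $\phi=\sinh W/r$. On $n^\perp$ we have $\mathsf k-\ii J=e^{-\ii WJ}/\sinh W$. The complex gauge transformation $e^{\ii WJ}$ removes the factor $e^{-\ii WJ}$ and the term $\ii\,dW$. It thus carries $\A^\phi$ to~\eqref{eq:model}. Finally, $\phi=\sinh(r\bar V)/r$ is smooth and positive, and $WJ=\bar V\,(x-c)\times{}$ is smooth. So both $\A^\phi$ and the gauge transformation are smooth, also in their dependence on $c$ and $V$.
\end{proof}

For constant $V$, this is the Prasad--Sommerfield monopole of mass $V$.

\subsection{Boundary pairings}

Let $c$ and $V$ depend on parameters. Suppose that $\fa$ extends to an abelian connection form on the product of the ball with the parameter space. For a tangent vector $Z$ to the parameter space, let $\delta$ be the derivative along $Z$ at fixed $x$, and let $\lambda(x)$ be the value of the connection form on $Z$. Put
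\[
 X=\delta c,\qquad \Theta=\lambda(c),\qquad
 \beta=(\delta V,\ \delta\fa-\nabla\lambda),\qquad \tau=X\,\nabla(-1/r).
\]
The last product is quaternionic. The field $\beta$ is the covariant variation of the background, and $\tau$ is that of the moving Dirac monopole.

Pulling $dx\times n/r$ back by $x-c$ extends~\eqref{eq:Dirac} in the parameter directions, with component $-(X\times n/r+\lambda n)$. Fix a radial cutoff $\chi_0$ that vanishes near $c$ and equals one for $r\geq1$. The corresponding smooth variation of the model is
\begin{equation}\label{eq:v}
 v=\delta\A^{\loc}+D\bigl(\chi_0\,(X\times n/r+\lambda n)\bigr).
\end{equation}

\begin{proposition}\label{prop:core}
Let $\mathcal B=\{r\leq\ell\}$ lie in the domain of $V$, with $\ell\geq1$ and $W\geq1$ on $\partial\mathcal B$. For two tangent vectors $Z,Z'$,
\begin{equation}\label{eq:core}
 \begin{aligned}
 &\int_{\mathcal B}\varpi(v,v')
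 -\int_{\mathcal B}\bigl(\varpi(\beta+\tau,\beta'+\tau')-\varpi(\tau,\tau')\bigr)
 +\int_{\R^3\setminus\mathcal B}\varpi(\tau,\tau')\\
 &\qquad=4\pi\bigl(V(c)\,X\times X'+\Theta'X-\Theta X'\bigr)
 +O\Bigl(\ell^2\sup_{\partial\mathcal B}e^{-2W}\Bigr).
 \end{aligned}
\end{equation}
The implied constant depends only on bounds on $\partial\mathcal B$ for $X$, $\delta V$, $\lambda$, $\nabla\lambda$, $\nabla W$, $\delta W$, $\nabla\delta W$ and their primed versions.
\end{proposition}

\begin{proof}
\emph{A divergence identity.} For either choice of $\phi$, put
\[
 \xi=\frac{X\times n}{r}+(\lambda-\ii\,\delta W)n,\qquad
 \eta=\lambda-\ii\,\delta\log\phi,\qquad z=\beta+(0,\nabla\eta),
\]
and let $v^\phi=\delta\A^\phi+D\xi$. By~\eqref{eq:complex}, $\delta\A^\phi=\mathfrak A(\ii z_0,-\ii\vec z)$. So~\eqref{eq:ansatz-density} gives
\[
 \varpi(\delta\A^\phi,\delta'\A^\phi)=\varpi(z,z').
\]
Each of $\beta$, $z$, $\delta\A^\phi$ and $v^\phi$ solves the relevant linearized equation. Four applications of~\eqref{eq:Green} show that $\varpi(v^\phi,v'^\phi)-\varpi(\beta,\beta')$ is a divergence. Its flux through a sphere $S$ centered at $c$ is
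\begin{equation}\label{eq:flux}
 \fb_S(\beta,\eta')-\fb_S(z',\eta)+\fb_S(\delta\A^\phi,\xi')-\fb_S(v'^\phi,\xi).
\end{equation}
If $S$ has radius $s$, denote this flux by $\mathfrak F(s)$ for $\phi=\sinh W/r$, and by $\mathfrak F_\infty(s)$ for $\phi=e^W/r$.

Take $\phi=\sinh W/r$. The gauge transformation $e^{-\ii WJ}$ carries~\eqref{eq:v} to $\delta\A^\phi+D\tilde\xi$, where $\tilde\xi$ is smooth and equals $\xi$ for $r\geq1$. It preserves $\varpi$, and $\eta$ is smooth. Hence
\begin{equation}\label{eq:smooth-flux}
 \int_{\mathcal B}\bigl(\varpi(v,v')-\varpi(\beta,\beta')\bigr)=\mathfrak F(\ell).
\end{equation}

Next take $\phi=e^W/r$. The terms of~\eqref{eq:split} containing $1-\ii J$ take values in the complex line $\mathcal N=(1-\ii J)n^\perp$. This line is orthogonal to itself and to $n$. It is preserved by $\ad n$ and by the pullback of $dx\times n/r$, including in the parameter directions. Modulo $\mathcal N$, the family~\eqref{eq:split} with parameter component $-\xi$ is the family~\eqref{eq:Dirac} transformed by $e^{-\ii WJ}$. Therefore $v^\phi\equiv-(\beta+\tau)n$ modulo $\mathcal N$, and
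\begin{equation}\label{eq:singular-flux}
 \int_{\varepsilon<r<\ell}\bigl(\varpi(\beta+\tau,\beta'+\tau')-\varpi(\beta,\beta')\bigr)
 =\mathfrak F_\infty(\ell)-\mathfrak F_\infty(\varepsilon).
\end{equation}
The second integrand in~\eqref{eq:core} is $O(r^{-2})$, so it is integrable. Subtracting~\eqref{eq:singular-flux} from~\eqref{eq:smooth-flux}, we see that the left side of~\eqref{eq:core} equals
\begin{equation}\label{eq:K}
 \mathfrak F(\ell)-\mathfrak F_\infty(\ell)+K,\qquad
 K=\lim_{\varepsilon\to0}\Bigl(\mathfrak F_\infty(\varepsilon)+\int_{r>\varepsilon}\varpi(\tau,\tau')\Bigr).
\end{equation}
The integrand of~\eqref{eq:flux} depends on the choice of $\phi$ only through $\mathsf k$ and $\delta\mathsf k$, and is polynomial in them. The two choices differ by $O(e^{-2W})$. Thus $\mathfrak F(\ell)-\mathfrak F_\infty(\ell)$ is the error term in~\eqref{eq:core}. It remains to find $K$.

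\emph{Reduction to a constant background.} Let $V^0$ be the value of $V(c)$ at the given parameter. Compare our family with the one that has the same centers, but $V\equiv V^0$ and $\lambda\equiv\Theta$. The function $\bar V-V^0$ is smooth in $x$ and the parameters, and vanishes at the center for the given parameter. Consequently
\[
 \nabla(W-rV^0)=O(r),\qquad \delta(W-rV^0)=O(r),\qquad \nabla\delta(W-rV^0)=O(1).
\]
Also $V-V^0$, $\fa$ and $\lambda-\Theta$ are smooth and $O(r)$. For $\phi=e^W/r$, it follows that $\xi$, $\eta$ and $\A^\phi$ are $O(r^{-1})$, and differ between the two families by $O(r)$. Likewise $\beta$, $z$, $\delta\A^\phi$ and $v^\phi$ are $O(r^{-2})$, and differ by $O(1)$. The integrands in~\eqref{eq:flux} thus differ by $O(r^{-1})$, and the fluxes $\mathfrak F_\infty(\varepsilon)$ by $O(\varepsilon)$. Both families have the same $K$.

\emph{The constant background.} Here $\beta=0$, and letting $\ell\to\infty$ in~\eqref{eq:K} gives $K=\int_{\R^3}\varpi(v,v')$. The Bogomolny equation yields
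\[
 \delta\A^{\loc}=-\partial_X\A^{\loc}=X\,D\Phi-D(A(X)).
\]
Up to exponentially decaying terms, $A(X)=X\times n/r$ and $n=-\Phi/V^0+n/(V^0r)$. Hence $v$ differs from $\zeta\,D\Phi$ by an element of $D\mathcal H$, where $\zeta=X-\Theta/V^0$. Since $\|D\Phi\|_2^2=4\pi V^0$, we conclude that
\[
 K=4\pi V^0\Ima(\zeta'\bar\zeta)=4\pi\bigl(V^0X\times X'+\Theta'X-\Theta X'\bigr).\qedhere
\]
\end{proof}

\section{Approximate and exact monopoles}\label{sec:gluing}

Fix $\nu<m$, and choose $\vartheta>0$ with $\nu_0:=(1-2\vartheta)m>\nu$. We call a quantity \emph{negligible} if it is $O(e^{-\nu'\rho})$ for every $\nu'<\nu_0$. Throughout, $\rho$ is large, and constants are independent of the point of $P$.

Each such point is the center of a chart, a unit ball in $\R^{4N}$, in which $g_0$ is uniformly positive and $g_0$, $dx_a$, $\Theta_a$ are uniformly bounded with all derivatives. We use the following consequence of the interpolation inequalities on these balls. If a function is negligible and its derivatives of every order are uniformly bounded, then all its derivatives are negligible. This also holds for functions with values in a Banach space.

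\subsection{The approximate solution}

The connection on $Q$ and the Higgs field $\mu-\sum_bh_b/|x-x_b|$ form an abelian monopole $\A^{\ab}$ away from the centers. For a large integer $j$, the smooth function
\[
 \ell=(1-\vartheta)\Bigl(\sum_{a<b}r_{ab}^{-j}\Bigr)^{-1/j}
\]
satisfies $(1-2\vartheta)\rho\leq\ell\leq(1-\vartheta)\rho$, and its derivatives are bounded. Put $r_a=|x-x_a|$ and $\mathcal B_a=\{r_a\leq\ell\}$. These balls may overlap, but $\mathcal B_a$ stays at distance at least $\vartheta\rho$ from the other centers. On $\mathcal B_a$ the background is
\begin{equation}\label{eq:Va}
 V_a=\alpha_a(\mu)-\sum_{b\neq a}\frac{\alpha_a(h_b)}{r_b}=\alpha_a(\mu)+O(\rho^{-1}).
\end{equation}
Its derivatives of order $k\geq1$ in $x$ and $\mathbf x$ are $O(\rho^{-1-k})$.

Let $\su(2)_a\subset\mathfrak g$ be the subalgebra of $\alpha_a$. Radial parallel transport of the $a$th phase trivializes $L_a$ over $\mathcal B_a$. In this trivialization the connection form is $\fa$, computed with $V=V_a$ and $c=x_a$. Its parameter component $\lambda$ satisfies $\lambda(x_a)=\Theta_a(Z)$, because $\fa(x_a)=0$. Lift the trivialization to $Q_a$ by radial transport. Fix once and for all an identification of the $\mathrm{SU}(2)$-extension of the Dirac bundle with the trivial bundle carrying the connection $dx\times n/r$.

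Together these choices trivialize $Q\times_TG$ over $\mathcal B_a\setminus\{x_a\}$, with $h_a$ corresponding to $-n$. In this trivialization, $\A^{\ab}$ is the sum of $\A^{\mathrm{Dir}}$ in $\su(2)_a$ and a smooth abelian monopole in $\ker\alpha_a$. The two subalgebras commute and are orthogonal. A different lift changes the trivialization by a constant that centralizes $\su(2)_a$. We use these trivializations to extend the $G$-bundle over the centers.

Let $s_a=\A^{\loc}-\A^{\mathrm{Dir}}$. Choose a smooth $\chi$ equal to one on $(-\infty,-1]$ and to zero on $[0,\infty)$, and define
\begin{equation}\label{eq:app}
 \A^{\app}=\A^{\ab}+\sum_a\chi(r_a-\ell)\,s_a .
\end{equation}
By Proposition~\ref{prop:model}, this pair is smooth on $\R^3$. In the parameter directions we use the connection of $Q$, with its $\su(2)_a$-component multiplied by $\chi_0$ in the unit ball about $x_a$. Denote the resulting covariant derivative along $Z$ by $\nabla_Z$, and the covariant variation of $\A^{\app}$ by $v(Z)$.

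\begin{proposition}\label{prop:app}
Let $\sigma=1+\min_ar_a$. On $\R^3\times P_R$, the curvature of this connection, the covariant derivative of the Higgs field, and all their covariant derivatives are $O(\sigma^{-2})$. The error $E(\A^{\app})$ is negligible in $H^2\cap L^{6/5}$.
\end{proposition}

\begin{proof}
For $1\leq r_a\leq\ell$, equation~\eqref{eq:Va} gives $W\geq mr_a-C$ and bounds all derivatives of $W$. The function $\lambda-\Theta_a(Z)$ is a radial integral of the curvature of $L_a$, so $\lambda$ and its derivatives are bounded too. By~\eqref{eq:Dirac} and~\eqref{eq:model}, $s_a$ and all its covariant derivatives are $O(e^{-mr_a})$ in this range. On the unit balls the fields are uniformly smooth, and the abelian curvature is $O(\sigma^{-2})$ outside them. This proves the first assertion.

Both $\A^{\ab}$ and $\A^{\ab}+s_a$ are exact solutions. Hence the error consists of cutoff terms, which are $O(e^{-m\ell})$, and brackets of $s_a$ with $s_b$ for $a\neq b$. The latter are $O(e^{-m(r_a+r_b)})=O(e^{-m\rho})$. The same bounds hold for derivatives, and the support has volume $O(\rho^3)$.
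\end{proof}

\subsection{Correction to a monopole}

\begin{proposition}\label{prop:exact}
For large $R$ there is a smooth family of monopoles $\A(p)=\A^{\app}(p)+w(p)$, $p\in P_R$. The correction $w$ and all its covariant derivatives along $P$ are negligible in $H^3$.
\end{proposition}

\begin{proof}
Following Taubes~\cite{Taubes}, we put $w=\DD^*u$ and solve
\begin{equation}\label{eq:fixed}
 \DD\DD^*u+q(\DD^*u)+E(\A^{\app})=0,\qquad u\in\mathcal X .
\end{equation}
By~\eqref{eq:Weitzenbock}, the imaginary part of this equation says that $E(\A^{\app}+w)=0$. Proposition~\ref{prop:app} bounds $\|F\|_{H^2}$ uniformly. It also shows that $\DD\DD^*-\Delta_\A$ has negligible norm as a map $\mathcal X\to\mathcal Y$. So $\DD\DD^*$ has a uniformly bounded inverse by Lemma~\ref{lem:linear}. Multiplication maps $H^3\times H^3$ boundedly into $H^3\cap L^1\subset\mathcal Y$. The contraction principle now gives a unique small solution of~\eqref{eq:fixed}, and it is negligible.

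In the chart centered at $p$, identify the bundles by parallel transport along rays. By Proposition~\ref{prop:app}, $p'\mapsto\A^{\app}(p')-\A^{\app}(p)$ is smooth into $H^3$, with uniformly bounded derivatives of every order. Bracketing with an $H^3$ field maps $\mathcal X$ to $H^3$ and $H^3$ to $\mathcal Y$. The left side of~\eqref{eq:fixed} is therefore a bounded polynomial in $u$ and this difference. The implicit function theorem bounds all derivatives of $u$ and $w$ uniformly. Interpolation makes them negligible.
\end{proof}

For large $|x|$, parallel transport in $Q$ along $s\mapsto(x,s\mathbf x)$ identifies $Q$ with the bundle of $\A_*$. Under this identification, $\A^{\ab}-\A_*$ and the parameter component of the connection are $O(|x|^{-2})$ with all derivatives, locally uniformly in $p$. The identification extends over $\R^3$ because $\pi_2(G)=0$, and the extension is unique modulo $\mathcal G$. We obtain a smooth map
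\[
 \Psi:P_R\to\M,\qquad \Psi(p)=[\A(p)] .
\]
It is $\mathfrak S$-invariant by the uniqueness in~\eqref{eq:fixed}. The tangent vector $d\Psi(Z)$ is represented by $v(Z)+\nabla_Zw$. The last assertion of Theorem~\ref{thm:asymptotic} follows from~\eqref{eq:Va} and Proposition~\ref{prop:exact}.

\section{Comparison of the \texorpdfstring{$L^2$}{L2} and Lee--Weinberg--Yi metrics}\label{sec:comparison}

\subsection{The K\"ahler forms}

\begin{proposition}\label{prop:forms}
The difference $\Psi^*\omega-\omega_0$ and all its derivatives are negligible.
\end{proposition}

\begin{proof}
By~\eqref{eq:omega} and Propositions~\ref{prop:app} and~\ref{prop:exact}, all derivatives of $\Psi^*\omega$ are uniformly bounded. It therefore suffices to estimate the difference itself. Take unit vectors $Z,Z'$, and put $v=v(Z)$ and $v'=v(Z')$. Since $\nabla_Zw$ and $\nabla_{Z'}w$ are negligible, we may replace $\Psi^*\omega(Z,Z')$ by $\int\varpi(v,v')$.

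The variation of $\A^{\ab}$ is $v^{\ab}=\sum_ah_a\tau_a$, where $\tau_a=X_a\nabla(-1/r_a)$. Write $v=v^{\ab}+\sum_a\dot s_a$, with $\dot s_a$ the contribution of the $a$th model. It is supported in $\mathcal B_a$, takes values in $\su(2)_a$, and is $O(e^{-mr_a})$ for $r_a\geq1$. For $a\neq b$, the integral of $\varpi(\dot s_a,\dot s_b')$ is thus negligible.

On $\mathcal B_a$, the $\su(2)_a$-component of $v^{\ab}$ is $(\beta_a+\tau_a)h_a$, where $\beta_a=\sum_{b\neq a}\alpha_a(h_b)\tau_b$ is the variation of the background. The same component of $v^{\ab}+\dot s_a$ equals the model variation $v_a$ of~\eqref{eq:v} for $r_a\leq\ell-1$. In the remaining shell they differ by $O(e^{-m\ell})$. The inner product of $\su(2)_a$ is $|h_a|^2$ times the Euclidean one. Hence, up to a term of negligible $L^1$ norm,
\[
 \varpi(v,v')=\sum_{a,b}\langle h_a,h_b\rangle\varpi(\tau_a,\tau_b')
 +\sum_a|h_a|^2\,\mathbf 1_{\mathcal B_a}\bigl(\varpi(v_a,v_a')-\varpi(\beta_a+\tau_a,\beta_a'+\tau_a')\bigr).
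\]

Combine the term $a=b$ of the first sum with the $a$th term of the second. Their integral is $|h_a|^2$ times the left side of~\eqref{eq:core}. The bounds required there were obtained in the proof of Proposition~\ref{prop:app}. Since $\kappa_aV_a(x_a)=M_{aa}$, this integral equals
\[
 M_{aa}X_a\times X_a'+\kappa_a(\Theta_a'X_a-\Theta_aX_a')
\]
up to a negligible error.

For $a\neq b$, we have
\[
 \varpi(\tau_a,\tau_b')=\Ima\bigl(X_b'\,\nabla r_b^{-1}\,\nabla r_a^{-1}\,X_a\bigr).
\]
Here $\int\nabla r_b^{-1}\cdot\nabla r_a^{-1}=4\pi/r_{ab}$, while $\int\nabla r_b^{-1}\times\nabla r_a^{-1}=0$ by rotation about the line through $x_a$ and $x_b$. The quaternionic product of the two gradients thus integrates to $-4\pi/r_{ab}$. The term $(a,b)$ contributes $M_{ab}X_a\times X_b'$. Summing all contributions gives~\eqref{eq:omega0}.
\end{proof}

\subsection{The metric and the embedding}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
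For large $R$, Proposition~\ref{prop:forms} shows that the forms $\Psi^*\omega_j$ are uniformly nondegenerate. Thus $d\Psi$ is injective, and it is bijective by Lemma~\ref{lem:dimension}. So $\Psi$ is a local diffeomorphism, and~\eqref{eq:recover} holds for $\Psi^*g$ and $\Psi^*\omega$. Comparing it with the same identity for $g_0$ proves~\eqref{eq:main}.

It remains to show that $\Psi$ is injective modulo $\mathfrak S$ for large $R$. Otherwise there are sequences $p_j,p_j'$, along which $\rho\to\infty$, with $\Psi(p_j)=\Psi(p_j')$ and $p_j'\notin\mathfrak Sp_j$.

\emph{The centers.} Let $\Phi^+(x)$ be the point of the closed Weyl chamber conjugate to $\Phi(x)$. Put $m_a=\alpha_a(\mu)$. By~\eqref{eq:model} and~\eqref{eq:Va}, uniformly in $x$,
\[
 \Phi^+(x)=\mu-\sum_af_a(r_a)h_a+o(1),\qquad f_a(r)=m_a+r^{-1}-m_a\coth(m_ar).
\]
Each $f_a$ decreases strictly from $m_a$ to zero, and the simple coroots are linearly independent. So the gauge-invariant function $\Phi^+$ determines the centers of each type up to $o(1)$. After permuting and passing to a subsequence, the distance from $p_j'$ to $\theta p_j$ tends to zero for some fixed $\theta\in T^N$.

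\emph{The phases.} Parallel transport identifies $\A(p_j')$ with $\A^{\app}(\theta p_j)+o(1)$ in $H^3$. Away from the centers, this pair and $\A(p_j)$ live on the same bundle $Q\times_TG$. They are related by a gauge transformation $\gamma_j$ with $\gamma_j-1\in L^6$. Outside the unit balls, their difference is bounded in $L^2$, and hence so is $D\gamma_j$. The Sobolev inequality, applied after a cutoff, gives $\|\gamma_j-1\|_6\leq C$.

Translate $x_a$ to the origin. A subsequence of the $\gamma_j$ converges locally uniformly on $\R^3\setminus\{0\}$ to some $\gamma$ with $\gamma-1\in L^6$. This limit relates two fundamental monopoles whose phases differ by $\theta_a$. They are also related by the constant $\gamma_0=\exp(\pm\theta_ah_a)\in T$. With the appropriate sign, $\gamma\gamma_0$ is a parallel automorphism of the fundamental monopole. It commutes with the curvature, whose components span $\su(2)_a$ at every point. Since $\gamma\to1$ along a sequence of points going to infinity, $\gamma_0$ centralizes $\su(2)_a$. Thus $\theta_a=0$ in $\R/2\pi\Z$.

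\emph{Nearby points.} We now know that the distance $d$ between $p=p_j$ and $p'=p_j'$ is positive and tends to zero. In the chart centered at $p$, let $Z$ be the position vector of $p'$. Then
\[
 y:=\A(p')-\A(p)=v(Z)+\nabla_Zw+O(d^2)\quad\text{in }H^3 .
\]
Let $\psi\in\ker\DD$ represent $d\Psi(Z)$. Then $\langle y,\psi\rangle=\|\psi\|_2^2+O(d^2)\|\psi\|_2$. We have $\|\psi\|_2\geq cd$ by~\eqref{eq:main} and $\|\psi\|_3\leq C\|\psi\|_2$ by~\eqref{eq:elliptic}.

On the other hand, $y=\gamma^{-1}D\gamma$ for some $\gamma\in\mathcal G$, so $\|\gamma-1\|_6\leq C\|D\gamma\|_2\leq Cd$. Write $y=D(\gamma-1)+(\gamma^{-1}-1)D\gamma$. The first term is orthogonal to $\psi$. H\"older's inequality then gives $|\langle y,\psi\rangle|\leq Cd^2\|\psi\|_2$. Hence $cd\leq Cd^2$, which is impossible for large $j$.
\end{proof}

\section{Completeness and exactness}\label{sec:exact}

\subsection{Completeness}

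The following argument is standard for $\mathrm{SU}(2)$; compare~\cite{AH}.

\begin{proposition}\label{prop:complete}
Every component of $(\M,g)$ is complete.
\end{proposition}

\begin{proof}
Monopoles are critical points of $\|F\|_2^2$ on $\A_*+H^3$, so $\|F\|_2$ is constant on a component. The field $\psi=D\Phi$ lies in $\ker\DD$ and determines $F$. By~\eqref{eq:Weitzenbock}, $|\Delta_\A\psi|\leq C|\psi|^2$. Therefore
\[
 \|D\psi\|_2^2\leq C\|\psi\|_2\|\psi\|_4^2\leq C\|\psi\|_2^{3/2}\|D\psi\|_2^{3/2},
\]
which bounds $\psi$ in $H^1$. Integration by parts gives
\[
 \|D^2\psi\|_2^2\leq C\|\psi\|_4^4+C\|\psi\|_2\|D\psi\|_4^2 .
\]
The same interpolation now bounds $\|F\|_{H^2}$ on the component. By~\eqref{eq:elliptic}, the $H^3$ and $L^2$ norms are uniformly equivalent on $\ker\DD$.

A path of finite length has a lift $\A_t$ with $\partial_t\A_t\in\ker\DD$. Its length is finite also in the $H^3$ norms of $\A_t$. These norms are uniformly equivalent by Gronwall's inequality. Thus $\A_t$ converges in $\A_*+H^3$ to a monopole.
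\end{proof}

\subsection{Exactness for distinct types}

We recall the local structure of toric hyperk\"ahler metrics~\cite{HKLR,PP}. Suppose that $T^N$ acts freely on a hyperk\"ahler $4N$-manifold and preserves its triple $\hat\omega$. Suppose that its generators $\partial_a$ satisfy $\iota_{\partial_a}\hat\omega=-\kappa_a\,d\hat x_a$ for invariant $\R^3$-valued functions $\hat x_a$. Then the metric has the form~\eqref{eq:LWY} in the coordinates $\hat x_a$, for some matrix $\hat M$ and some connection forms. The matrix $\hat M$ determines the metric up to local isometry. Its entries are harmonic on every affine three-plane parallel to $\{(t_1u,\ldots,t_Nu):u\in\R^3\}$, where $t\in\R^N\setminus\{0\}$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
An element of $T$ acts on $Q$ and rotates the $a$th phase through the character $\alpha_a$. It carries the family~\eqref{eq:app} to itself, and by uniqueness it does the same for $\A(p)$. The roots $\alpha_a$ are linearly independent, so $T\to T^N$ is surjective. Hence $\hat\omega=\Psi^*\omega$ is $T^N$-invariant.

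The forms $\iota_{\partial_a}\hat\omega$ are therefore closed, and the functions $\hat\omega(\partial_a,\partial_b)$ are constant. These constants vanish by~\eqref{eq:main} and~\eqref{eq:omega0}. So the forms descend to the configuration space, where they equal $-\kappa_adx_a+O(e^{-\nu\rho})$.

Let $\Pi$ be the three-plane of configurations $\mathbf u=(u,2u,\ldots,Nu)$. For large $R_1$, consider the tube
\[
 \mathcal U=\{\mathbf u+\mathbf z:\ |u|>R_1,\ \mathbf z\in\Pi^\perp,\ |\mathbf z|<1\}.
\]
It is simply connected, and $\rho\geq|u|-2$ on it. Thus the functions $\hat x_a$ exist on $\mathcal U$. The difference $\hat{\mathbf x}-\mathbf x$ has differential $O(e^{-\nu|u|})$, so it has a limit as $|u|\to\infty$. We normalize this limit to zero. Then $\hat{\mathbf x}-\mathbf x=O(e^{-\nu|u|})$ in $C^1$. By the contraction principle, $\mathbf x\mapsto\hat{\mathbf x}$ has a smooth inverse over the smaller tube $\mathcal U'$ given by $|u|>2R_1$ and $|\mathbf z|<1/2$.

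Since $\kappa_a\kappa_b(\hat M^{-1})_{ab}=\Psi^*g(\partial_a,\partial_b)$, estimate~\eqref{eq:main} gives
\[
 \hat M(\hat{\mathbf x})-M(\hat{\mathbf x})=O(e^{-\nu|u|})\qquad\text{for }\hat{\mathbf x}=\mathbf u+\mathbf z\in\mathcal U' .
\]
For fixed $\mathbf z$, both $\hat M$ and the explicit matrix~\eqref{eq:M} are harmonic functions of $u$ on $\{|u|>2R_1\}$. A harmonic function outside a ball that decays faster than every power is zero, by its expansion in spherical harmonics. Hence $\hat M=M$ on $\mathcal U'$.

It follows that an open subset of $\M$ is isometric to an open subset of $\M_{\mathrm{LWY}}$. Both metrics are Ricci-flat, and so real analytic in harmonic coordinates. The component of $\M$ is complete by Proposition~\ref{prop:complete}, and so is $\M_{\mathrm{LWY}}$. An isometry between connected open subsets of two complete, simply connected, real analytic Riemannian manifolds extends to a global isometry~\cite[Chapter~VI, Section~6]{KN}. Applying this to the universal covers finishes the proof.
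\end{proof}

\end{document}
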